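\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\title{Invariants of Hamiltonian flow beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Xsing}{X^{\mathrm{sing}}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Ind}{\operatorname{Ind}}
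\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Eu}{\operatorname{Eu}}

\begin{document}

\begin{abstract}
Etingof and Schedler proved that an isolated complete intersection
singularity contributes its Milnor number to the coinvariants of
Hamiltonian flow. We treat arbitrary normal isolated Gorenstein
singularities. For a smoothable surface singularity, the dimension of
the zeroth Poisson homology exceeds the Milnor number by the Tjurina
number minus the dimension of the smoothing component. So their
formula holds if and only if the singularity is unobstructed. Whether
or not there is a smoothing, this dimension is at least the Tjurina
number, with equality exactly in the quasihomogeneous case.

In every dimension we determine the $\caD$-module of Hamiltonian flow,
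including its extension class, which is a period map. We also compute
its failure to be flat in a smoothing. Finally, we prove flatness for
hypersurfaces with finitely many symplectic leaves that are smoothed
by a Casimir function. Here the singularities need not be isolated.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
When does the zeroth Poisson homology of a singular variety compute
the top cohomology of a smoothing? Etingof and Schedler \cite{ES14}
showed that it does for surfaces which are locally complete
intersections with isolated singularities, extending work of Greuel
\cite{Gr} and of Alev and Lambre \cite{AL}. We answer the question for
all normal Gorenstein surface singularities: the property which
matters is smoothness of the deformation space, and the error is
exactly the number of excess tangent directions to that space. We then
pass to higher dimensions. In \S\ref{s:dm} we state the results on
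$\caD$-modules from which these formulas follow, together with a
result on nonisolated singularities.

The proofs occupy \S\S\ref{s:pf-str}--\ref{s:pf-hyp} and are outlined
in \S\ref{ss:outline}.

\subsection{Normal Gorenstein surfaces}
Varieties are complex algebraic, and singularities are their analytic
germs. Let $X$ be a normal affine surface with a Poisson structure
which is nondegenerate on the smooth locus $X^\circ$. The
singularities of such surfaces are precisely the normal Gorenstein
surface singularities. For a Poisson algebra $A$, write
$\HP_0(A)=A/\{A,A\}$. For $s\in\Xsing$, put
\[
\nu_s:=\dim\HP_0(\cO^{\an}_{X,s}),\qquad
\tau_s:=\dim\Ext^1(\Omega^1_{X,s},\cO_{X,s}).
\]
The \emph{Tjurina number} $\tau_s$ is the dimension of the tangent
space to the base $B_s$ of the semiuniversal deformation of $(X,s)$.

A \emph{smoothing} of $(X,s)$ is a flat map of germs
$t:(\cX,s)\to\Delta:=(\bC,0)$ with special fiber $(X,s)$ and smooth
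nearby fibers. Let $F$ be its Milnor fiber and $\mu_s:=b_2(F)$ its
Milnor number. The smoothing is induced by an arc in an irreducible
component of $B_s$, called its \emph{smoothing component}. Let
$\beta_s$ be the dimension of this component.

\begin{theorem}\label{t:surf}
We have $\HP_0(\cO_X)\cong H^2(X,\bC)\oplus\bigoplus_{s\in\Xsing}
\bC^{\nu_s}$. For every smoothing of $(X,s)$,
\[
\nu_s=\mu_s+(\tau_s-\beta_s).
\]
\end{theorem}

Since $\beta_s\le\tau_s$, with equality if and only if $B_s$ is
smooth, we obtain the exact range of validity of the formula of
\cite{ES14}.

\begin{corollary}\label{c:unobs}
A smoothable normal Gorenstein surface singularity satisfies
$\nu_s=\mu_s$ if and only if its deformations are unobstructed.
\end{corollary}

\begin{example}
Normal Gorenstein surface singularities in $\bC^5$ are defined by
Pfaffians, and hence are smoothable and unobstructed. So $\nu_s=\mu_s$
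for all of them. On the other hand, let $X$ be the cone over an
elliptic normal curve of degree $6\le d\le9$. It is smoothable, with
$\mu_s=11-d$ \cite{Pi}. The bracket has weight zero, so the functions
of weights zero and one survive in $\HP_0$. Thus $\nu_s\ge d+1>\mu_s$.
\end{example}

The number $\nu_s$ is defined even if there is no smoothing. It
retains a characteristic property of the Milnor number of a
hypersurface.

\begin{theorem}\label{t:qh}
For every normal Gorenstein surface singularity, $\nu_s\ge\tau_s$.
Equality holds if and only if the singularity is quasihomogeneous.
\end{theorem}

\begin{remark}
The closest earlier result is Wahl's theorem \cite{Wa} that a
smoothable Gorenstein surface singularity has $\mu_s\ge\beta_s$, with
equality exactly in the quasihomogeneous case. Theorems \ref{t:surf}
and \ref{t:qh} together recover it. Our proof of Theorem \ref{t:qh}
follows his idea of comparing de Rham invariants with the topology of
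the link and then applying a theorem of Scheja and Wiebe. The proof of
Theorem \ref{t:surf} does not use his formula for $\mu_s-\beta_s$.
\end{remark}

\subsection{Generalization to higher dimensions}\label{ss:hd}
Let $X$ now be an irreducible, normal, Cohen--Macaulay affine variety
of dimension $n\ge2$ with isolated singularities, equipped with a
nowhere vanishing $n$-form $\vol$ on $X^\circ$. Thus
$\omega_X=\cO_X\cdot\vol$. We write $\Omega^\bullet_X$ for the K\"ahler
forms. As in \cite{ES14}, each $\alpha\in\Omega_X^{n-2}$ defines a
Hamiltonian vector field $\xi_\alpha$ by
$\xi_\alpha(g)\vol=dg\wedge d\alpha$, and these form a Lie algebra
$H(X)$. Multiplication by $\vol$ identifies the local coinvariants of
Hamiltonian flow at $s$ with
\[
V_s:=\omega^{\an}_{X,s}/d\Omega^{n-1,\an}_{X,s}.
\]
We put $\nu_s:=\dim V_s$, which agrees with the above when $n=2$. For
curves, the analogous quotient defines the Milnor number of Buchweitz
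and Greuel \cite{BG}.

To a smoothing of $(X,s)$ we attach the $\bC\{t\}$-module
\begin{equation}\label{e:K}
K:=H^n_{\fm}\bigl(\cO_{\cX,s}\to\Omega^1_{\cX/\Delta,s}\to\cdots\to
\Omega^{n-1}_{\cX/\Delta,s}\bigr).
\end{equation}
Here the complex begins in degree zero, and $H^\bullet_\fm$ is local
hypercohomology, computed by the \v Cech complex on generators of the
maximal ideal $\fm$. We will see that $K$ is finite-dimensional.

\begin{theorem}\label{t:hd}
We have $(\cO_X)_{H(X)}\cong H^n(X,\bC)\oplus\bigoplus_sV_s$. For every
smoothing of $(X,s)$, with Milnor fiber $F$,
\[
\nu_s=b_n(F)-b_{n-1}(F)+\dim K/tK.
\]
\end{theorem}

\begin{remark}
For a complete intersection, $\Omega^p_{\cX/\Delta,s}$ has depth at
least $n+1-p$ \cite{Gr}, so $K=0$. Also $b_{n-1}(F)=0$. This recovers
the formula of \cite{ES14}.
\end{remark}

\begin{example}
For $n\ge3$, unobstructedness no longer implies $K=0$. The
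anticanonical cone over the quintic del Pezzo surface is Pfaffian,
hence unobstructed. Its Milnor fiber is the complement of that surface
in the quintic del Pezzo threefold, so $\chi(F)=4-7$ and
$b_3(F)-b_2(F)=4$. But $\vol$ has weight one, while $d\Omega_X^2$ lies
in weights at least three. Hence $\nu_s\ge1+6$.
\end{example}

\subsection{What remains open}
The question at the start of the paper makes sense for every Poisson
variety with finitely many symplectic leaves. We do not answer it in
that generality. For nonisolated singularities we treat only
hypersurfaces, and only at the level of $\caD$-modules (Theorem
\ref{t:hyp}).

\section{The $\caD$-module of Hamiltonian flow}\label{s:dm}
Embed $X$ in $Y=\bA^N$, with ideal $I_X$. A $\caD$-module on $X$ is a
right $\caD_Y$-module supported on $X$. Following \cite{ES10,ES14},
set
\[
\caD_X:=I_X\caD_Y\backslash\caD_Y,\qquad
M(X):=H(X)\caD_X\backslash\caD_X.
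\]
The underived pushforward of $M(X)$ to a point is $(\cO_X)_{H(X)}$.

\subsection{The full structure of $M(X)$}
Let $X$ be as in \S\ref{ss:hd}. Let $j:X^\circ\to X$ be the inclusion,
$\Omega_{X^\circ}$ the right $\caD$-module of top forms, and
$\delta_s$ the delta-function module at $s$. Let $U_s$ be the
intersection of $X$ with a small ball about $s$, and
$U_s^\circ:=U_s\setminus\{s\}$. Topological cohomology has complex
coefficients. Taking de Rham classes of top forms gives a
\emph{period map}
\[
\per_s:V_s\to H^n(U_s^\circ).
\]

\begin{theorem}\label{t:str}
There is an exact sequence
\[
0\to H^0j_!\Omega_{X^\circ}\to M(X)\to
\bigoplus_{s\in\Xsing}V_s\otimes\delta_s\to0.
\]
Under a canonical isomorphism
$\Ext^1(\delta_s,H^0j_!\Omega_{X^\circ})\cong H^n(U_s^\circ)$, its
extension class is $(\per_s)_s$. Consequently
\[
M(X)\cong M_{\max}\oplus\bigoplus_s\ker(\per_s)\otimes\delta_s,
\]
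where $M_{\max}$ is an indecomposable extension of
$\bigoplus_s\im(\per_s)\otimes\delta_s$ by $H^0j_!\Omega_{X^\circ}$.
\end{theorem}

\begin{remark}
For complete intersections, the exact sequence was obtained in
\cite{ES14} by means of a smoothing. Conjecture 3.8 there predicts
that the top of $M_{\max}$ is given by logarithmic forms modulo
convergent ones. Bitoun and Schedler \cite{BS} restated this, for
hypersurfaces, in terms of the length of $\caD f^{-1}$.
Musta\c t\u a and Olano \cite{MO} disproved it, and Saito \cite{Sa22}
computed that length by means of the Brieskorn lattice. Theorem
\ref{t:str} gives the corrected statement for all our singularities:
one must take the periods of all holomorphic top forms.
\end{remark}

\subsection{The obstruction to flatness}
Given a smoothing of $(X,s)$, embed $(\cX,s)$ in $Y\times\Delta$. Since
$\cX$ is Gorenstein, $\vol$ extends to a generator of
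$\omega_{\cX/\Delta}$. So the definition of $M(X)$ can be made
relative to $\Delta$. Let $M(\cX)$ be the stalk at $s$ of the
resulting module over relative differential operators. Then
$M(\cX)/tM(\cX)=M(X)^{\an}_s$.

\begin{theorem}\label{t:tors}
The $t$-power torsion of $M(\cX)$ is $K\otimes\delta_s$, with $K$ as in
\eqref{e:K}. If $n=2$, then $K$ is dual to
$\Ext^2(\Omega^1_{\cX/\Delta,s},\cO_{\cX,s})$, and $M(\cX)$ is flat
over $\Delta$ if and only if $(X,s)$ is unobstructed.
\end{theorem}

\subsection{Hypersurfaces with nonisolated singularities}
In this subsection and in \S\ref{s:pf-hyp}, $M(X)$ is defined using
the Hamiltonian vector fields $\{g,-\}$ of a Poisson bracket, as in
\cite{ES10}.

Let $Y$ be a smooth connected affine Poisson variety of dimension
$2m+1$, and let $f\in\cO_Y$ be a Casimir. Assume that $X:=f^{-1}(0)$
is a reduced hypersurface with finitely many symplectic leaves, and
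that the other fibers are smooth and symplectic. Left multiplication
by $f$ makes $M(Y)$ a family of $\caD_Y$-modules over $\bA^1$, with
special fiber $M(X)$.

\begin{theorem}\label{t:hyp}
The family $M(Y)$ is flat at $0$. As a left module,
$M(X)\cong\caD_Yf^\lambda/\caD_Yf^{\lambda+1}$, where $\lambda$ is an
indeterminate. It has the same composition factors, with
multiplicities, as the nearby cycles of $f$.
\end{theorem}

\begin{remark}
An example is the Feigin--Odesskii elliptic bracket on $\bA^{2m+1}$,
where $X$ is the cone over the secant hypersurface of an elliptic
normal curve \cite{Od}. The theorem is an analogue of the result of
Hotta and Kashiwara \cite{HK} for the nilpotent cone. The method of
finding the annihilator of $f^\lambda$ from the symbols of vector
fields is well known; see, e.g., \cite{Wal}.
\end{remark}

\subsection{Outline of the proof}\label{ss:outline}
\begin{enumerate}
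\item We realize $M(X)$ as the top cohomology of the complex of
$\caD$-modules induced from
$\cO_X\to\Omega^1_X\to\cdots\to\Omega_X^{n-1}\to\omega_X$.
\item Closed K\"ahler forms of positive degree have no periods on the
link. This determines the stalks of $M(X)$ and gives Theorem
\ref{t:str}, with no smoothing.
\item Induction commutes with local cohomology. So the torsion of
$M(\cX)$ is local cohomology of forms. An Euler characteristic count,
modeled on that of \cite{ES14}, gives Theorem \ref{t:hd}.
\item For surfaces, only $H^1_\fm(\Omega^1_{\cX/\Delta})$ contributes.
Local duality turns it into the module of obstructions to extending
first-order deformations along the smoothing.
\item For hypersurfaces, skew-symmetry of the bracket makes the
characteristic scheme a local complete intersection away from the zero
section.
\end{enumerate}

\section{Recollections on induced $\caD$-modules}\label{s:ind}
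We refer to \cite{HTT} for $\caD$-modules and to \cite{Sa89} for
induction. The latter was applied to Poisson cohomology by Pym and
Schedler \cite{PS}. Let $y_1,\dots,y_N$ be the coordinates on $Y$. For
an $\cO_Y$-module $G$ and a right $\caD_Y$-module $L$, set
\[
\Ind G:=G\otimes_{\cO_Y}\caD_Y,\qquad
\DR L:=L\otimes^{\mathbf L}_{\caD_Y}\cO_Y.
\]
We always apply $\DR$ in the analytic setting, to sheaves or to their
stalks. We use the following facts.
\begin{enumerate}
\item[(a)] $\Ind$ is exact and commutes with inverting a function, and
$\DR\Ind G=G$.
\item[(b)] (Kashiwara's equivalence.) If each element of $L$ is killed
by a power of the ideal of $s$, then $\DR L$ lies in degree zero and
$L\cong(\DR L)_s\otimes\delta_s$. Also $\Ext^i(\delta_s,\delta_s)=0$
for $i>0$.
\item[(c)] $\DR$ identifies regular holonomic modules with perverse
sheaves, compatibly with the standard functors.
\end{enumerate}

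Consider the complex, in degrees $0,\dots,n$,
\[
C_X:=(\cO_X\to\Omega^1_X\to\cdots\to\Omega^{n-1}_X\to\omega_X).
\]
Then $\Ind C_X$ is a complex of $\caD$-modules, with
\[
d(\eta\otimes Q)=d\eta\otimes Q+\sum_idy_i\wedge\eta\otimes\partial_iQ,
\]
and $\DR\Ind C_X=C_X^{\an}$. For a smoothing, let $C_\cX$ be the stalk
at $s$ of the same complex of relative forms. In this case we take $s$
to be the origin, so that $\fm=(y_1,\dots,y_N,t)$.

\begin{lemma}\label{l:ind}
We have $H^n(\Ind C_X)=M(X)$, and the other cohomology modules are
supported on $\Xsing$. Similarly $H^n(\Ind C_\cX)=M(\cX)$. After
inverting any one of $y_1,\dots,y_N,t$, the other cohomology modules
of $\Ind C_\cX$ vanish and $M(\cX)$ has no $t$-torsion.
\end{lemma}
\begin{proof}
The elements $d\alpha\otimes1$, for $\alpha\in\Omega^{n-2}$, generate
$\Ind\Omega^{n-1}$ over the (relative) differential operators. They
map to $\vol\otimes\xi_\alpha$. This identifies $H^n$.

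Now filter by the order of operators. Away from the singular points,
$\Omega^1$ is locally free with a basis consisting of $n$ of the
$dy_i$, and $\omega=\Omega^n$. There the associated graded complex is
$\Omega^\bullet[p_1,\dots,p_N]$, with differential
$\sum_ip_i\,dy_i\wedge$. This is the Koszul complex on $n$ members of a
linear coordinate system in the $p_i$. So it has cohomology only in
degree $n$, where it is locally a polynomial ring over the structure
sheaf. The remaining claims follow, since the filtration is exhaustive
and bounded below.
\end{proof}

On $X^\circ$ this is the usual resolution of $\Omega_{X^\circ}$. Since
$\Xsing$ is finite, $M(X)$ is holonomic. Its composition factors are
$\IC(X)=j_{!*}\Omega_{X^\circ}$ and delta-function modules, so it is
regular.

\section{Proof of Theorem \ref{t:str}}\label{s:pf-str}
\subsection{The stalks of $M(X)$}
The following fact goes back to Bloom and Herrera \cite{BH}.

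\begin{lemma}\label{l:BH}
A holomorphic K\"ahler form of degree $p\ge1$ on $U_s$ which is closed
on $U_s^\circ$ has class zero in $H^p(U_s^\circ)$.
\end{lemma}
\begin{proof}
Take a resolution $\widetilde U\to U_s$ which is an isomorphism over
$U_s^\circ$ and whose fiber $E$ over $s$ is a simple normal crossing
divisor. The pullback of the form is closed. It restricts to zero on
each component of $E$, since these map to a point. So it is a section
of $\Omega^p_{\widetilde U}(\log E)(-E)$. The complex
$\Omega^\bullet_{\widetilde U}(\log E)(-E)$ resolves the extension by
zero of $\bC_{U_s^\circ}$. Hence the class comes from
$H^p(\widetilde U,E)=H^p(U_s,\{s\})$, which vanishes because $U_s$ is
contractible.
\end{proof}

Let $P:=\DR M(X)$. It is a perverse sheaf with $j^*P=\bC[n]$.

\begin{proposition}\label{p:stalk}
We have
\[
H^0(P_s)=V_s,\qquad H^{-1}(P_s)=0,\qquad
H^{i-n}(P_s)=H^i(U_s^\circ)\ \text{ for }i\le n-2.
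\]
The restriction map $H^0(P_s)\to H^n(U_s^\circ)$ is $\per_s$. In
particular, $V_s$ is finite-dimensional.
\end{proposition}
\begin{proof}
A perverse sheaf has no cohomology with support in $s$ in negative
degrees. So the restriction $H^{i-n}(P_s)\to H^i(U_s^\circ)$ is
bijective for $i\le n-2$ and injective for $i=n-1$.

Applying $\DR$ to $\Ind C_X[n]\to M(X)$ gives a morphism
$C_X^{\an}[n]\to P$, which on $X^\circ$ is the isomorphism of the
Poincar\'e lemma. By Lemma \ref{l:ind} and (b), its cone has
cohomology only in degrees $\le-2$. Therefore $H^0(P_s)=V_s$, with
restriction map $\per_s$, and $H^{n-1}(C^{\an}_{X,s})\to H^{-1}(P_s)$
is surjective. The composition of this surjection with the injection
into $H^{n-1}(U_s^\circ)$ is zero by Lemma \ref{l:BH}. Hence
$H^{-1}(P_s)=0$.
\end{proof}

\subsection{The extension}
Write $N_!:=H^0j_!\Omega_{X^\circ}$ and $N_*:=H^0j_*\Omega_{X^\circ}$,
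and let $i:\Xsing\to X$ be the inclusion. The triangle
$j_!j^*M(X)\to M(X)\to i_*i^*M(X)$ yields
\[
0\to\bigoplus_sH^{-1}(P_s)\otimes\delta_s\to N_!\to M(X)\to
\bigoplus_sH^0(P_s)\otimes\delta_s\to0.
\]
By Proposition \ref{p:stalk}, this is the sequence of the theorem.

The higher cohomology of $j_*\Omega_{X^\circ}$ is supported on
$\Xsing$, so $H^0i^*N_*=\bigoplus_sH^n(U_s^\circ)$. This gives the
exact sequence
\begin{equation}\label{e:univ}
0\to\IC(X)\to N_*\to\bigoplus_sH^n(U_s^\circ)\otimes\delta_s\to0.
\end{equation}
By adjunction, $\Hom(\delta_s,N_*)=\Ext^1(\delta_s,N_*)=0$. So
\eqref{e:univ} identifies $\Ext^1(\delta_s,\IC(X))$ with
$H^n(U_s^\circ)$. The kernel of the surjection $N_!\to\IC(X)$ is a sum
of delta-function modules, so (b) gives
$\Ext^1(\delta_s,N_!)\cong\Ext^1(\delta_s,\IC(X))$.

The adjunction $M(X)\to N_*$ maps the sequence of the theorem to
\eqref{e:univ}. On submodules it is $N_!\to\IC(X)$. On quotients it is
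$\per_s$, by Proposition \ref{p:stalk}. This identifies the extension
class.

Choosing a complement to $\ker(\per_s)$ in each $V_s$ gives the
asserted direct sum. If $M_{\max}$ were decomposable, it would have a
summand $\delta_s$, since $j^*M_{\max}$ is simple. The projection to
this summand kills $N_!$, which has no quotient supported on $\Xsing$.
So the extension would split over a line in $\im(\per_s)$. This is
impossible, because its class on that line is the inclusion into
$H^n(U_s^\circ)$. \qed

\subsection{The global coinvariants}\label{ss:global}
We deduce the first assertions of Theorems \ref{t:surf} and
\ref{t:hd}. By (c), $(\cO_X)_{H(X)}=H^0(X,P)$. The cone of the
composition $\bC_X[n]\to C_X^{\an}[n]\to P$ is supported on $\Xsing$.
By Proposition \ref{p:stalk}, its cohomology is zero in degree $-1$
and $\bigoplus_sV_s$ in degree zero. We get an exact sequence
\[
0\to H^n(X)\to(\cO_X)_{H(X)}\to\bigoplus_sV_s\to H^{n+1}(X),
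\]
and the last term vanishes because $X$ is affine.

\section{The torsion in a smoothing and the proof of Theorem
\ref{t:hd}}\label{s:pf-tors}
Throughout this section we work with stalks at $s$. The ring
$A:=\cO_{\cX,s}$ is Gorenstein of dimension $n+1$.

\subsection{Computation of the torsion}\label{ss:tors}
Let $\check C(-)$ denote the total \v Cech complex on
$y_1,\dots,y_N,t$, which computes local cohomology. It applies to
$C_\cX$, since $d$ extends to localizations. By (a),
\[
\check C(\Ind C_\cX)=\Ind\check C(C_\cX).
\]
The cohomology modules of this complex are $\fm$-power torsion.
Applying $\DR$ and using (a) and (b), we find
\begin{equation}\label{e:lc}
H^i_\fm(\Ind C_\cX)\cong H^i_\fm(C_\cX)\otimes\delta_s,
\end{equation}
compatibly with the action of $t$.

By Lemma \ref{l:ind}, the modules $H^i(\Ind C_\cX)$ for $i<n$ are
$\fm$-power torsion. Thus the left side of \eqref{e:lc} is
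$H^i(\Ind C_\cX)$ for $i<n$, and is $H^0_\fm(M(\cX))$ for $i=n$. By
the same lemma, $H^0_\fm(M(\cX))$ is the $t$-power torsion of
$M(\cX)$.

The terms of $C_\cX$ are locally free on the punctured spectrum of
$A$. By local duality, their local cohomology in degrees $\le n$ has
finite length. Hence $H^i_\fm(C_\cX)$ is finite-dimensional for
$i\le n$. Finally $H^0_\fm$ and $H^1_\fm$ vanish on
$\omega_{\cX/\Delta}\cong A$, so removing the last term of $C_\cX$
does not change $H^n_\fm$. Thus $H^n_\fm(C_\cX)=K$. This proves the
first assertion of Theorem \ref{t:tors}.

\subsection{Euler characteristics}
Let $M':=M(\cX)/(K\otimes\delta_s)$. Since $t$ is injective on $M'$,
we have an exact sequence
\begin{equation}\label{e:fiber}
0\to(K/tK)\otimes\delta_s\to M(X)_s^{\an}\to M'/tM'\to0.
\end{equation}

We use the coherence theorem for relative de Rham cohomology
(\cite[\S3]{BG}, \cite{vS}). For a smoothing of an isolated
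singularity, it says that $H^i(\Omega^\bullet_{\cX/\Delta,s})$ is a
finitely generated $\bC\{t\}$-module of rank $b_i(F)$. The natural map
$\Omega^\bullet_{\cX/\Delta,s}\to C_\cX$ has finite-dimensional kernel
and cokernel. By \S\ref{ss:tors}, the cone of
$C_\cX[n]=\DR\Ind C_\cX[n]\to\DR M'$ also has finite-dimensional
cohomology. So $H^{i-n}(\DR M')$ is finitely generated of rank
$b_i(F)$. As $\DR(M'/tM')$ is the cone of $t$ on $\DR M'$, we obtain
\[
\chi\bigl(\DR(M'/tM')\bigr)=\sum_i(-1)^{n-i}b_i(F).
\]
Now \eqref{e:fiber} and Proposition \ref{p:stalk} give
\begin{equation}\label{e:euler}
\nu_s+\sum_{i\le n-2}(-1)^{n-i}b_i(U_s^\circ)
=\dim K/tK+\sum_i(-1)^{n-i}b_i(F).
\end{equation}
The compact Milnor fiber $F$ has the homotopy type of a complex of
dimension at most $n$, and its boundary is the link. By Lefschetz
duality, $H^i(F,\partial F)=0$ for $i<n$. So $b_i(F)=b_i(U_s^\circ)$
for $i\le n-2$, and $b_i(F)=0$ for $i>n$. Thus \eqref{e:euler} reduces
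to the formula of Theorem \ref{t:hd}. \qed

\section{Proof of the results on surfaces}\label{s:pf-surf}
Here $n=2$, and we write $R:=\cO^{\an}_{X,s}$. All modules are
analytic stalks at $s$.

\subsection{Proof of Theorems \ref{t:surf} and \ref{t:tors}}
Put $\Omega:=\Omega^1_{\cX/\Delta}$ and $E^i:=\Ext^i_A(\Omega,A)$. The
latter has finite length for $i>0$. Since $A$ has depth three,
$H^1_\fm(A)=H^2_\fm(A)=0$, and \eqref{e:K} becomes
$K=H^1_\fm(\Omega)$. By local duality, this is dual to $E^2$. In
particular,
\[
\dim K/tK=\dim\ker(t:E^2\to E^2).
\]
Apply $\Hom_A(\Omega,-)$ to $0\to A\xrightarrow{t}A\to R\to0$. Writing
$T$ for modules of vector fields, we get the exact sequence
\begin{equation}\label{e:les}
T_{\cX/\Delta}\to T_X\to E^1\xrightarrow{t}E^1\to\Ext^1_A(\Omega,R)
\to E^2\xrightarrow{t}E^2.
\end{equation}
The module $\operatorname{Tor}_1^A(\Omega,R)$ has finite length, so it
has no nonzero map to $R$. Change of rings therefore gives
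$\Ext^1_A(\Omega,R)=\Ext^1_R(\Omega^1_X,R)$, which has dimension
$\tau_s$.

Greuel and Looijenga \cite{GL} proved that the dimension $\beta_s$ of
the smoothing component equals $\dim\coker(T_{\cX/\Delta}\to T_X)$. By
\eqref{e:les}, this is the dimension of the kernel of $t$ on $E^1$,
and hence also of its cokernel. The rest of \eqref{e:les} now shows
that
\[
\dim K/tK=\tau_s-\beta_s.
\]
By Nakayama's lemma, $K=0$ if and only if $B_s$ is smooth. This
completes the proof of Theorem \ref{t:tors}. Finally, $b_1(F)=0$ for
every smoothing of a normal isolated singularity, by Greuel and
Steenbrink \cite{GS}. So Theorem \ref{t:hd} gives Theorem
\ref{t:surf}. \qed

\subsection{The inequality of Theorem \ref{t:qh}}
We no longer assume that a smoothing exists, and $\fm$ now denotes the
maximal ideal of $R$. Let $\Omega^{[1]}$ be the double dual of
$\Omega_X^1$. It consists of the germs of holomorphic one-forms on
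$U_s^\circ$. The cokernel of $\Omega_X^1\to\Omega^{[1]}$ is
$H^1_\fm(\Omega^1_X)$, which has dimension $\tau_s$ by local duality.

Let $h^1$ and $h^2$ be the dimensions of the first and second
cohomology of the complex
\[
C':=(R\to\Omega^{[1]}\to\omega_X).
\]
A closed holomorphic one-form with no periods on $U_s^\circ$ has a
holomorphic primitive, which lies in $R$ by normality. So $H^1(C')$
embeds in $H^1(U_s^\circ)$. By Lemma \ref{l:BH}, the image of $C_X$ in
$C'$ has no first cohomology, and its second cohomology is $V_s$. We
obtain an exact sequence
\[
0\to H^1(C')\to H^1_\fm(\Omega^1_X)\to V_s\to H^2(C')\to0,
\]
and thus $\nu_s-\tau_s=h^2-h^1$.

Take a resolution $(\widetilde U,E)$ as in Lemma \ref{l:BH}. Let $g$
be the sum of the genera of the components of $E$, and $b$ the first
Betti number of its dual graph. Then $b_1(U_s^\circ)=2g+b$. Let $r$ be
the rank of $\per_s$. Clearly $h^2\ge r$. The cup product pairing of
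$H^1(U_s^\circ)$ with $H^2(U_s^\circ)$ is perfect, and the product of
a holomorphic one-form and a holomorphic two-form is zero. Hence
$h^1\le2g+b-r$.

We claim that the classes of the logarithmic forms, i.e., of the
sections of $\omega_{\widetilde U}(E)$, span a subspace of dimension
at least $g+b$. By Grauert--Riemenschneider vanishing, the residue map
from logarithmic forms to $H^0(E,\omega_E)$ is surjective, and the
target has dimension $g+b$. Suppose that a logarithmic form has class
zero. Integrate it over tubes around loops in the smooth locus of $E$.
We see that its residue has no periods on any component. Since the
residue has at most simple poles, it vanishes. This proves the claim.
Therefore $r\ge g+b$, and
\begin{equation}\label{e:ineq}
\nu_s-\tau_s=h^2-h^1\ge2r-2g-b\ge b\ge0.
\end{equation}

\subsection{The case of equality}
Suppose first that $(X,s)$ is quasihomogeneous, with Euler vector
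field $\Eu$. By Cartan's formula, the cohomology of $C'$ is that of
its part of weight zero. There, contraction with $\Eu$ embeds
$(\omega_X)_0$ into the closed one-forms, and there are no nonzero
exact one-forms. So $h^1\ge\dim(\omega_X)_0\ge h^2$, and
$\nu_s=\tau_s$ by \eqref{e:ineq}.

Conversely, suppose that $\nu_s=\tau_s$. Then \eqref{e:ineq} forces
$b=0$ and $h^2=r=g$. This means that every element of $\omega_X$ is
cohomologous on $U_s^\circ$ to a logarithmic form, and that every
element of class zero lies in $d\Omega^{[1]}$.

If $\vol$ is logarithmic, the singularity is log canonical. A
Gorenstein log canonical surface singularity is Du Val, simple
elliptic, or a cusp. Cusps have $b=1$, and the other two types are
quasihomogeneous.

Otherwise, the logarithmic forms make up a proper submodule of
$\omega_X=R\cdot\vol$, so they lie in $\fm\omega_X$. Subtracting one
from $\vol$, we get a generator $\vol'$ of class zero. Write
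$\vol'=d\eta$ with $\eta\in\Omega^{[1]}$, and define a vector field by
$i_\xi\vol'=\eta$. Then $L_\xi\vol'=\vol'$. By normality $\xi$ is a
derivation of $R$, and it preserves $\fm$ because the singularity is
isolated.

We claim that $\xi$ is not nilpotent on $\fm/\fm^2$. If it were, it
would be nilpotent on every $R/\fm^k$. By the Leibniz rule, $L_\xi$
would then be nilpotent on every $\Omega^2_X/\fm^k\Omega^2_X$. Choose
$u\ne0$ such that $u\,\vol'$ is the image of a K\"ahler form. Then
\[
\bigl((\xi+1)^\ell u\bigr)\vol'=L_\xi^\ell(u\,\vol')\in\fm^k\omega_X
\quad\text{for }\ell\gg0.
\]
As $\xi+1$ is invertible on $R/\fm^k$, we get $u\in\fm^k$ for all $k$,
a contradiction.

Scheja and Wiebe \cite{SW} proved that a normal surface singularity
admitting a derivation which is not nilpotent on $\fm/\fm^2$ is
quasihomogeneous. This completes the proof of Theorem \ref{t:qh}. \qed

\section{Proof of Theorem \ref{t:hyp}}\label{s:pf-hyp}
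\subsection{The characteristic scheme}
Let $\pi$ be the Poisson bivector of $Y$. The symbols of the
Hamiltonian vector fields define the subscheme
\[
Z:=\{(y,p)\in T^*Y\mid\pi_y(p,-)=0\}.
\]
The order filtration gives a surjection $\cO_Z\to\gr M(Y)$. Let
$Z^\times$ be the complement in $Z$ of the zero section.

\begin{lemma}\label{l:ci}
The function $f$ is a nonzerodivisor on $Z^\times$, and
$\cO_Z\to\gr M(Y)$ is an isomorphism there and over $Y\setminus X$.
\end{lemma}
\begin{proof}
Over $Y\setminus X$, the bivector has constant rank $2m$. So $Z$ is
the line bundle spanned by $df$, of dimension $2m+2$. In analytic
Darboux coordinates $(x_1,\dots,x_{2m},f)$, the right ideal defining
$M(Y)$ is generated by the $\partial_{x_i}$. Hence the surjection is
an isomorphism over $Y\setminus X$.

Over $X$, the set $Z$ is the union of the conormal bundles of finitely
many leaves, so it has dimension $2m+1$.

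In local coordinates, $Z$ is defined by the $2m+1$ equations
$h_i=\sum_k\pi_{ik}p_k$. Skew-symmetry gives $\sum_ip_ih_i=0$. So one
equation is redundant near each point of $Z^\times$. Since
$\dim T^*Y=4m+2$, every component of $Z^\times$ has dimension at least
$2m+2$. Thus no component lies over $X$, and $Z^\times$ is a local
complete intersection. In particular it has no embedded components,
and $f$ is a nonzerodivisor. The kernel of $\cO_Z\to\gr M(Y)$ is
killed by a power of $f$, so it vanishes on $Z^\times$.
\end{proof}

It follows that \emph{$M(Y)$ has no nonzero submodule supported on
$X$}. Indeed, the associated graded of such a submodule is killed by a
power of $f$. By the lemma, its characteristic variety lies in the
zero section. So the submodule is a vector bundle on $Y$ supported on
$X$, and hence is zero.

Left multiplication by $f$ is injective over $Y\setminus X$, since it
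is injective on $\gr M(Y)$ there. Its kernel is therefore supported on
$X$, and vanishes. This proves flatness.

\subsection{Comparison with nearby cycles}
Since $X$ is reduced and has finitely many leaves, $f$ is a submersion
with symplectic fibers outside a subset of codimension at least three
in $Y$. The product of $df$ with the fiberwise Liouville form
therefore extends to a volume form on $Y$, invariant under Hamiltonian
flow. We use it to pass to left modules.

Hamiltonian vector fields kill $f^\lambda$, so $M(Y)$ surjects onto
$L:=\caD_Yf^\lambda$. This is an isomorphism over $Y\setminus X$, as
one sees in Darboux coordinates, because $\lambda$ is an
indeterminate. Its kernel is supported on $X$, and so is zero. The
action of $f$ on $M(Y)$ becomes the injective shift operator
$t:\lambda\mapsto\lambda+1$. Hence
$M(X)\cong L/tL=\caD_Yf^\lambda/\caD_Yf^{\lambda+1}$.

Let $L':=\caD_Y[\lambda]f^\lambda$. By Kashiwara \cite{Ka}, $L'$ is
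coherent over $\caD_Y$, and its characteristic variety is the closure
of the line bundle spanned by $df$ over $Y\setminus X$. Moreover,
$L'/tL'$ has the composition factors of the nearby cycles, by their
standard description through the Kashiwara--Malgrange filtration. Over
$Y\setminus X$ we have $L=L'$, since locally there is a vector field
$\xi$ with $\xi(f)=f$. So the characteristic variety of $Q:=L'/L$ lies
over $X$, and $Q$ is holonomic. The snake lemma gives
\[
0\to\ker(t|_Q)\to L/tL\to L'/tL'\to\coker(t|_Q)\to0.
\]
Since $Q$ has finite length, the outer terms have the same composition
factors. Therefore so do the inner terms. \qed

\end{document}
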